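# A Short Proof That a Single Delay-Limited Mapping Achieves the Optimum SDR Slope

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the transmission of one analog sample over $N$ uses of a Gaussian channel whose noise variance $\sigma^2$ is unknown to the transmitter. Taherzadeh and Khandani proved that a single mapping achieves distortion $\sigma^{2N}2^{O(\sqrt{\log(1/\sigma)})}$, and hence the optimum slope of the signal-to-distortion ratio (SDR) curve. We prove this in a few lines, by dealing the source bits to the channel uses in turn and giving the $i$th bit of each channel use the weight $1/(i2^i)$. The proof needs only the triangle inequality, a geometric series and one moment of the noise. It gives the stronger bound $O(\sigma^{2N}\log^{4N}(1/\sigma))$, which also improves a later bound of Maddah-Ali and Mohajer. The same argument applies to the original mapping of Taherzadeh and Khandani. It also yields a family of optimum-slope mappings that comes within a bounded number of dB of the Shannon limit at every noise level.

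## I. INTRODUCTION

A transmitter working under a strict delay constraint often has no time to learn the signal-to-noise ratio (SNR) of its channel. It then needs one mapping from source samples to channel inputs that works well at all noise levels. With $N$ channel uses per sample, Shannon's bound allows the SDR to grow at most like $SNR^N$. The question is whether a fixed mapping can attain this exponent.

When the mapping may depend on the SNR, the exponent $N$ is attained by repeated quantization followed by uncoded transmission of the residual [1]. Most fixed mappings with large exponents are built by rearranging digits, an idea which goes back to Shannon [2]. Santhi and Vardy [3] used it to obtain exponents between $1$ and $N$. Bhattad and Narayanan [4] approached the optimum exponent by superposition.

Taherzadeh and Khandani [5], [6] settled the question. Their main theorem [5, Theorem 6] provides a single mapping whose mean squared error satisfies

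$$D\le c_1\sigma^{2N}\,2^{c_2\sqrt{-\log_2\sigma}}\qquad\text{for all }\sigma^2\le\tfrac12, \tag{1}$$

where $c_1,c_2$ depend only on $N$. The closest later work that we know of is by Maddah-Ali and Mohajer [7], who reduced the factor multiplying $\sigma^{2N}$ to $O(\log^{10N}(1/\sigma))$. Both constructions reserve digits, or digit values, to absorb carries. Both analyses compare the noise with a threshold, count the digits that survive below it, and use a Gaussian tail estimate above it.

Here we give a proof of (1) with no reserved digits, no change of radix and no tail estimate. We perturb the usual binary weights and bound the error for every noise vector, so that the theorem follows by taking an expectation.

Section II fixes the model and the decoder. Section III describes the earlier codes and the ideas we take from them. Section IV proves (1), first in a stronger form for the new mapping and then for the mapping of [5] itself. Section V treats the bounded-gap result of [5], and the Appendix treats unbounded sources. No earlier result is used in the proofs.

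## II. CHANNEL MODEL AND THE SHANNON LIMIT

A sample $x\in[-\frac12,\frac12)$ is mapped to $\mathbf s=(s_1,\dots,s_N)$, with $|s_j|\le1$. The receiver observes $\mathbf y=\mathbf s+\mathbf z$, where $\mathbf z$ is independent of $x$ and has independent $\mathcal N(0,\sigma^2)$ entries. Its estimate $\tilde x$ has distortion $D=\mathrm E|x-\tilde x|^2$. Throughout,

$$0<\sigma^2\le\tfrac12,\qquad \lambda=-\log_2\sigma\ge\tfrac12 .$$

For a uniform source, comparing the rate-distortion function with the channel capacity gives the classical bound $D\ge(2\pi e)^{-1}(1+\sigma^{-2})^{-N}$. Thus $\sigma^{2N}$ is the best possible order. Our upper bounds hold for each fixed $x$, and therefore for every distribution on the interval.

Each mapping that we analyze starts from the binary expansion

$$x+\tfrac12=\sum_{m\ge1}b_m2^{-m}$$

(the terminating one, if there are two) and sends $\mathbf s=\mathbf s(b)$. Here $\mathbf s(\cdot)$ is a continuous function on the compact set of all binary sequences.

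The decoder chooses a sequence $\tilde b$ whose signal $\tilde{\mathbf s}=\mathbf s(\tilde b)$ is nearest to $\mathbf y$, breaking ties lexicographically. It outputs $\tilde x=-\frac12+\sum_m\tilde b_m2^{-m}$, and it does not need to know $\sigma$. If the first $m$ bits of $\tilde b$ are correct, then $|x-\tilde x|\le2^{-m}$. Also, since $\|\mathbf y-\tilde{\mathbf s}\|\le\|\mathbf y-\mathbf s\|=\|\mathbf z\|$,

$$\|\mathbf s-\tilde{\mathbf s}\|\le2\|\mathbf z\|. \tag{2}$$

The only property of the noise that we use is

$$\mathrm E\|\mathbf z\|^p=\mu_p\sigma^p, \tag{3}$$

where $\mu_p<\infty$ depends only on $p>0$ and $N$.

## III. EARLIER CODES BASED ON DIGIT EXPANSIONS

### A. Geometric weights

Scheme I of [5] sends $s_j=\sum_{i\ge1}\alpha^{-i}b_{(i-1)N+j}$, for a fixed $\alpha>2$. Each weight exceeds the sum of all later weights, so the first bit in which two sequences differ forces a gap between their signals. This property of Cantor sets is used in [5, (15)–(17)], and earlier by Sahai and Mitter [8]. The resulting slope is $N/\log_2\alpha$. It falls short of $N$, and at $\alpha=2$ the gaps close.

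### B. Guard digits

Scheme II of [5] cuts $b_1b_2\dots$ into consecutive groups of lengths $1,2,3,\dots$. The binary digits of $s_j$ are the groups numbered $j,\ j+N,\ j+2N,\dots$, with a zero written after each group. This is the mapping for which (1) is stated in [5].

The scheme of [7] uses a factorial-type expansion whose radix increases with depth, and leaves two digit values unused at each level. Its analysis expands the noise in the same number system, follows the carries, and converts factorials to logarithms by Stirling's approximation.

We keep the bit assignment and the gap argument of Scheme I. From Scheme II and [7] we take the principle that the relative size of the gaps should tend to zero with depth, as it does in the classical Cantor sets of full dimension. What we add is a choice of weights that achieves this directly, together with an error bound valid for all noise vectors.

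## IV. ATTAINING THE OPTIMUM SLOPE WITH ONE MAPPING

**Scheme A:** For $1\le j\le N$, send

$$s_j=\sum_{i\ge1}\frac{b_{(i-1)N+j}}{i\,2^i}. \tag{4}$$

Clearly $0\le s_j\le1$.

**Theorem 1** *For Scheme A and every $\sigma^2\le\frac12$,*

$$D\le c\,\sigma^{2N}(-\log_2\sigma)^{4N}, \tag{5}$$

*where $c$ depends only on $N$. In particular, (1) holds with $c_1=c$ and $c_2=8N$.*

*Proof:* If $\tilde b=b$, there is no error. Otherwise, let the first wrong bit have index $(i-1)N+j$, with $1\le j\le N$. Then $|x-\tilde x|\le(2^{1-i})^N$, and by (2),

$$2\|\mathbf z\|\ \ge\ |s_j-\tilde s_j|\ \ge\ \frac{2^{-i}}{i}-\sum_{m>i}\frac{2^{-m}}{i+1}\ =\ \frac{2^{-i}}{i(i+1)}. \tag{6}$$

If $i\ge\lambda+1$, then $2^{1-i}\le\sigma$. If $i<\lambda+1$, then (6) gives $2^{1-i}\le4(\lambda+2)^2\|\mathbf z\|$. Hence, for every $x$ and every $\mathbf z$,

$$|x-\tilde x|\le\max\left\{\sigma,\ 4(\lambda+2)^2\|\mathbf z\|\right\}^N. \tag{7}$$

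Squaring and taking expectations with (3),

$$D\le\sigma^{2N}\left(1+4^{2N}\mu_{2N}(\lambda+2)^{4N}\right).$$

This gives (5), because $1\le\lambda+2\le5\lambda$. Finally, $\sqrt\lambda\le2^{\sqrt\lambda}$ gives $\lambda^{4N}\le2^{8N\sqrt\lambda}$, and (1) follows. ∎

Since (7) is deterministic, Theorem 1 holds for any noise with $\mathrm E\|\mathbf z\|^{2N}=O(\sigma^{2N})$, even if the noise is not Gaussian or depends on $x$.

Theorem 1 completes the proof that a single mapping achieves (1). The same three steps (locate the first wrong bit, bound the gap, take a moment) also prove the statement of [5] for its original mapping.

**Theorem 2** *([5, Theorem 6]) Scheme II, defined in Section III-B, satisfies (1) with constants depending only on $N$.*

*Proof:* Suppose that the first wrong bit lies in group $l$, so that $|x-\tilde x|\le2^{-l(l-1)/2}$. Let $s_j$ carry this group, and let $p$ be the position in $s_j$ of the zero that follows it. The first $p-1$ digits of $s_j$ and $\tilde s_j$ give distinct multiples of $2^{1-p}$. The remaining digits of each contribute a number in $[0,2^{-p}]$. Thus $2\|\mathbf z\|\ge2^{-p}$, by (2).

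Now $p=\sum_m(m+1)$, where $m$ runs over the positive integers among $l,\ l-N,\ l-2N,\dots$. We have $N(m+1)\le(m+1)+\dots+(m+N)$, and these runs of integers are disjoint. Therefore

$$Np\le1+2+\dots+(l+N)\le\frac{l(l-1)}2+2N(l+N),$$

and so

$$|x-\tilde x|\le2^{-l(l-1)/2}\le\left(2\cdot4^{l+N}\|\mathbf z\|\right)^N. \tag{8}$$

If $l\ge\sqrt{2N\lambda}+1$, the middle term of (8) is at most $\sigma^N$. Otherwise we use the last term. Squaring and applying (3),

$$D\le\sigma^{2N}\left(1+\mu_{2N}\,4^{2N(\sqrt{2N\lambda}+N+2)}\right),$$

which gives (1) with $c_2=4N\sqrt{2N}$. ∎

## V. KEEPING A BOUNDED GAP WITH A FAMILY OF MAPPINGS

The second achievability result of [5], its Theorem 9, concerns a family of mappings indexed by $k$. The $k$th mapping is to have distortion $O(\sigma^{2N})$ when $\sigma$ is near $2^{-k}$, and to satisfy (1) for smaller $\sigma$, with constants independent of $k$. Following [5], we enlarge the first $k$ weights.

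**Scheme B:** For an integer $k\ge1$, put

$$u_i=\max\left\{0,\ 1-2^{(i-k-1)/2}\right\},\qquad t_i=\frac1i+u_i,$$

and let the $k$th mapping send

$$s_j=-1+\sum_{i\ge1}t_i2^{-i}\,b_{(i-1)N+j}. \tag{9}$$

Since $0<t_i<2$, we have $|s_j|\le1$.

**Theorem 3** *There are constants $c,c'$, depending only on $N$, such that for every $k\ge1$ the $k$th mapping of Scheme B satisfies:*

*i) $D\le c'\sigma^{2N}$ whenever $2^{-k-1}<\sigma\le2^{-k}$;*

*ii) $D\le c\,\sigma^{2N}(-\log_2\sigma)^{4N}$, and hence (1), for every $\sigma^2\le\frac12$.*

*Proof:* Let the first wrong bit, if there is one, have index $(i-1)N+j$, so that $|x-\tilde x|\le(2^{1-i})^N$. The sequence $(t_m)$ decreases. Hence, as in (6),

$$2\|\mathbf z\|\ge2^{-i}(t_i-t_{i+1})=\frac{2^{-i}}{i(i+1)}+2^{-i}(u_i-u_{i+1}), \tag{10}$$

and both terms on the right are nonnegative.

i) If $i>k$, then $2^{1-i}\le2^{-k}<2\sigma$. If $i\le k$, then

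$$u_i-u_{i+1}=(1-2^{-1/2})\,2^{(i-k)/2}\ge\tfrac14\,2^{(i-k)/2}.$$

In this case (10) gives $8\|\mathbf z\|\ge2^{-(i+k)/2}$, so $2^{1-i}\le2^{k+7}\|\mathbf z\|^2\le128\|\mathbf z\|^2/\sigma$. In both cases,

$$|x-\tilde x|\le\max\left\{2\sigma,\ 128\|\mathbf z\|^2/\sigma\right\}^N.$$

By (3), $D\le(2^{2N}+128^{2N}\mu_{4N})\sigma^{2N}$.

ii) Dropping the last term of (10) gives the bound (6), and the rest of the proof of Theorem 1 applies unchanged. ∎

Unlike in Theorem 2, a change of mapping is necessary here. The weights printed in [5, Section VI] are $2^{-i}+2^{-k}(k-i)$ for $i\le k$. When $k\ge5$, those with $i=k-4,\dots,k-1$ equal $20,11,6,3$ times $2^{-k}$. Because $20=11+6+3$, the patterns $1000$ and $0111$ in these positions produce the same signal. For a uniform source, the distortion of that mapping therefore does not tend to zero with $\sigma$. Theorem 3 shows that a family with the properties asserted in [5, Theorem 9] does exist. This remark concerns the preprint [5]; we have not checked the formula in the journal version [6].

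## VI. CONCLUSIONS

Replacing the binary weights $2^{-i}$ by $2^{-i}/i$ is enough to make bit interleaving achieve the optimum SDR slope. A first error at depth $i$ then requires noise of order at least $2^{-i}/i^2$, and one moment of the noise turns this into a distortion bound. The loss relative to the Shannon limit is $O(\log\log SNR)$ dB. Enlarging finitely many weights makes the loss bounded at any one prescribed noise level, while preserving the slope. We have not tried to optimize the constants or the power of the logarithm.

## APPENDIX: SOURCES WITH UNBOUNDED SUPPORT

Theorem 1 extends to every real source with $\mathrm Ex^2\le1$. As in [5, Appendix C], we carry the integer part on the first coordinate. Write $x=q+v$, with $q$ an integer and $v\in[-\frac12,\frac12)$. Encode $v$ by Scheme A, and add $2q$ to $s_1$. The decoder chooses a pair $(\tilde q,\tilde b)$ whose signal is nearest to $\mathbf y$, and outputs $\tilde x=\tilde q+\tilde v$. Inequality (2) still holds.

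If $\tilde q=q$, the proof of (7) is unchanged. If $d=|q-\tilde q|\ge1$, then $2\|\mathbf z\|\ge2d-1\ge d$, and

$$|x-\tilde x|\le d+1\le(2d)^N\le(4\|\mathbf z\|)^N.$$

Thus (7) holds in this case too, and (5) follows.

The first coordinate has magnitude at most $2|x|+2$, so its average power is at most $16$. Dividing the signal by $4$ makes the average power of every coordinate at most $1$. This replaces $\mathbf z$ by $4\mathbf z$ in (7), which changes only the constant $c$.
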